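\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\Fin}{Fin}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\cl}[1]{\overline{#1}}

\title{\bfseries Products Along Chains and Closed Images\\
of Complete Semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Osipov and Kazachenko showed that continuous homomorphic images of
complete topologized semilattices are closed in Hausdorff semitopological
semilattices. We give a short proof directly from the definitions. It
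rests on a compactness property of products along chains in an arbitrary
net indexed by finite sets, and it needs neither ultrafilters nor
cardinal arithmetic. Their theorems on idempotent ultrafilters and on the
natural order follow as well.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A continuous image of a compact space in a Hausdorff space is closed. For
homomorphisms of semilattices, compactness can be replaced by
completeness, a condition that involves only chains.

The first result of this kind is due to Stepp~\cite{S75}, who treated
semilattices without infinite chains and Hausdorff targets with jointly
continuous multiplication. Banakh and Bardyla~\cite{BB19} extended it in
two directions: the domain may be any complete topologized semilattice,
or the multiplication in the target may be only separately continuous.
They asked whether both extensions can be made at
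once~\cite[Problem~6.7]{BB}.

Affirmative answers were found for targets that are functionally
Hausdorff or regular~\cite{BBR19}, sequential~\cite{BB20}, or
\(\omega\)-Lawson~\cite{BBG21}. Osipov and Kazachenko~\cite{OK} then
settled the general case. Their proof, the only earlier one known to us,
uses the Ellis--Numakura lemma to reduce the question to the convergence
of idempotent ultrafilters. Convergence is proved by induction on
cardinals, with a separate construction in the countable case and a
transfinite recursion inside each uncountable step. The points chosen at
one stage of that recursion impose conditions on all later stages. These
conditions have to be counted, and the inductive statement has to carry
an auxiliary set of multipliers.

We avoid this by choosing all the approximating points in advance. They
form a net \((x_F)\) indexed by the finite subsets of a set \(I\), and
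each \(x_F\) is subject to finitely many conditions. Completeness then
enters through a statement that holds for \emph{every} such net
(Proposition~\ref{prop:net}): some point can be approximated by products
\[
x_{F_1}\cdots x_{F_n},\qquad F_1\subseteq\cdots\subseteq F_n,
\]
with \(F_1\) arbitrarily large. This is trivial for finite \(I\), and it
passes to unions of chains of index sets, so it holds for all \(I\). An
induction on cardinality thus remains, but its step is a single paragraph
in which all choices are independent of each other. The Stone--\v{C}ech
semigroup, the countable case, the inner recursion, the counting and the
multipliers are no longer needed. Nor do we need to know that homomorphic
images of complete semilattices are complete.

Several ingredients are borrowed. Lemma~\ref{lem:nested}, and the plan of
finding a point of the image in all closed neighbourhoods of a given
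point, come from the proof of~\cite[Theorem~2.1]{BB19}. Subsemilattices
generated by tails, and the device of keeping both \(v\) and \(vy\) in a
neighbourhood of \(y\), appear in~\cite{BBR19}. The two-step passage to
closures in~\eqref{eq:absorb}, and its repeated application to products,
are adapted from the proof of~\cite[Proposition~1.3]{OK}. The choice of
the net is a version of the Galvin--Glazer construction (see~\cite{HS}),
indexed by finite sets as in the Central Sets Theorem of De, Hindman and
Strauss~\cite{DHS}. Reducing directed families to chains by induction on
cardinality goes back to Iwamura~\cite{I44}. Our contribution is
Proposition~\ref{prop:net} and the reduction of the problem to it.

Section~\ref{sec:images} contains the whole proof of the closed-image
theorem and recovers the convergence of idempotent ultrafilters.
Section~\ref{sec:order} deduces that the natural order is closed. No
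result from the references is assumed.

\section{Images of complete semilattices}\label{sec:images}

Let \(X\) be a \emph{semilattice}, that is, a set with an associative,
commutative and idempotent multiplication. We write \(x\le y\) when
\(xy=x\), and denote the shift \(x\mapsto sx\) by \(l_s\). If \(X\)
carries a topology, it is called \emph{topologized}; if, in addition, all
the maps \(l_s\) are continuous, it is called \emph{semitopological}. A
topologized semilattice is \emph{complete} when \(\inf C\) and \(\sup C\)
exist and lie in \(\cl C\) for every nonempty chain \(C\).

\begin{question}[Banakh and Bardyla~\cite{BB}]\label{q:main}
Suppose that \(X\) is a complete topologized semilattice and \(Y\) is a
Hausdorff semitopological semilattice. Is \(h(X)\) closed in \(Y\) for
every continuous homomorphism \(h:X\to Y\)?
\end{question}

The answer of Osipov and Kazachenko is Theorem~\ref{thm:main}.

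\subsection{Products along chains}

For \(D\subseteq X\), let \(\gen D\) be the set of products of nonempty
finite subsets of \(D\). It is a subsemilattice, and it is finite if
\(D\) is finite. We begin with a known fact.

\begin{lemma}\label{lem:nested}
Let \(X\) be a complete semitopological semilattice, and let
\(\mathcal S\) be a nonempty family of nonempty subsemilattices of \(X\),
linearly ordered by inclusion. Then
\(\bigcap_{S\in\mathcal S}\cl S\ne\varnothing\).
\end{lemma}

\begin{proof}
Let \(S\in\mathcal S\). Continuity of the shifts gives first
\(S\cdot\cl S\subseteq\cl S\) and then
\(\cl S\cdot\cl S\subseteq\cl S\). Every nonempty chain in \(\cl S\) has
its infimum in \(\cl S\), so by Zorn's lemma \(\cl S\) has a minimal
element \(m_S\). Minimality forces \(m_Sx=m_S\) for all \(x\in\cl S\).
Thus \(m_S\) is the least element of \(\cl S\), and \(T\subseteq S\)
implies \(m_S\le m_T\).

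Let \(b\) be the supremum of the chain \(\{m_S:S\in\mathcal S\}\). For
each \(S\in\mathcal S\), it is also the supremum of the cofinal subchain
\(\{m_T:T\in\mathcal S,\ T\subseteq S\}\subseteq\cl S\). Hence
\(b\in\cl S\).
\end{proof}

Write \(\Fin(A)\) for the family of finite subsets of a set \(A\). Given
points \(x_F\in X\), \(F\in\Fin(I)\), define for \(A\subseteq I\) and
\(F\in\Fin(A)\)
\[
P(F,A)=\{x_{F_1}\cdots x_{F_n}:\ n\ge1,\ F_1,\dots,F_n\in\Fin(A),\
F\subseteq F_1\subseteq\cdots\subseteq F_n\}.
\]

\begin{proposition}\label{prop:net}
Let \((x_F)_{F\in\Fin(I)}\) be any family of points of a complete
semitopological semilattice. Then, for every \(A\subseteq I\), the set
\[
L(A)=\bigcap_{F\in\Fin(A)}\cl{P(F,A)}
\]
is nonempty.
\end{proposition}

\begin{proof}
We first observe that, for \(A\subseteq B\subseteq I\) and
\(F\in\Fin(A)\),
\begin{equation}\label{eq:absorb}
\cl{P(F,A)}\cdot L(B)\subseteq\cl{P(F,B)}.
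\end{equation}
Indeed, let \(b\in L(B)\), and let \(s=x_{F_1}\cdots x_{F_n}\) be as in
the definition of \(P(F,A)\). Concatenating chains, we see that
\(s\cdot P(F_n,B)\subseteq P(F,B)\). Since \(b\in\cl{P(F_n,B)}\) and
\(l_s\) is continuous, \(sb\in\cl{P(F,B)}\). So \(l_b\) maps \(P(F,A)\)
into \(\cl{P(F,B)}\), and continuity of \(l_b\)
gives~\eqref{eq:absorb}.

Now use induction on \(|A|\). If \(A\) is finite, then \(x_A\in L(A)\).
If \(\kappa=|A|\) is infinite, well-order \(A\) in type \(\kappa\). Its
proper initial segments \(A_\alpha\), \(\alpha<\kappa\), have smaller
cardinality and increase to \(A\). Pick any points
\(b_\alpha\in L(A_\alpha)\), and put
\(S_\gamma=\gen{\{b_\alpha:\gamma\le\alpha<\kappa\}}\).
Lemma~\ref{lem:nested} provides a point
\(b\in\bigcap_{\gamma<\kappa}\cl{S_\gamma}\). Given \(F\in\Fin(A)\), take
\(\gamma\) with \(F\subseteq A_\gamma\). Each element of \(S_\gamma\) has
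the form \(b_{\alpha_1}\cdots b_{\alpha_n}\) with
\(\gamma\le\alpha_1<\cdots<\alpha_n\). Its first factor lies in
\(\cl{P(F,A_{\alpha_1})}\), so \(n-1\) applications of~\eqref{eq:absorb}
yield
\[
b_{\alpha_1}\cdots b_{\alpha_n}\in\cl{P(F,A_{\alpha_n})}
\subseteq\cl{P(F,A)}.
\]
Therefore \(b\in\cl{S_\gamma}\subseteq\cl{P(F,A)}\). As \(F\) was
arbitrary, \(b\in L(A)\).
\end{proof}

\subsection{The closed-image theorem}

Filters are assumed not to contain the empty set. Call a member \(U\) of
a filter \(p\) on \(X\) \emph{stable} if \(l_s^{-1}(U)\in p\) for every
\(s\in U\).

\begin{lemma}\label{lem:stable}
For every filter \(p\) on a complete semitopological semilattice \(X\),
the closures of the stable members of \(p\) have a common point.
\end{lemma}

\begin{proof}
Let \(I\) be the set of stable members of \(p\). We choose \(x_F\in X\)
for \(F\in\Fin(I)\) by recursion on the integer \(|F|\). Put
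\(D_F=\gen{\{x_G:G\subsetneq F\}}\), and take \(x_F\) such that
\begin{equation}\label{eq:choice}
x_F\in U\quad\text{and}\quad (U\cap D_F)\cdot x_F\subseteq U
\qquad\text{for every }U\in F.
\end{equation}
This is possible because \(F\) and \(D_F\) are finite: the point \(x_F\)
has to lie in finitely many sets of the form \(U\) or \(l_s^{-1}(U)\)
with \(s\in U\in I\), and they all belong to \(p\).

Let \(U\in I\). After deleting repeated factors, we can write any element
of \(P(\{U\},I)\) as \(x_{F_1}\cdots x_{F_n}\) with
\(U\in F_1\subsetneq\cdots\subsetneq F_n\). For \(1<k\le n\) we have
\(x_{F_1}\cdots x_{F_{k-1}}\in D_{F_k}\), so~\eqref{eq:choice} shows
successively that \(x_{F_1}\), \(x_{F_1}x_{F_2}\), \dots,
\(x_{F_1}\cdots x_{F_n}\) lie in \(U\). Thus \(P(\{U\},I)\subseteq U\),
and \(L(I)\subseteq\cl U\). By Proposition~\ref{prop:net}, the set
\(L(I)\) is nonempty.
\end{proof}

\begin{theorem}[Osipov and Kazachenko~\cite{OK}]\label{thm:main}
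If \(X\) is a complete topologized semilattice, \(Y\) is a Hausdorff
semitopological semilattice, and \(h:X\to Y\) is a continuous
homomorphism, then \(h(X)\) is closed in \(Y\). In particular, all
complete subsemilattices of \(Y\) are closed.
\end{theorem}

\begin{proof}
Replace the topology of \(X\) by the coarser one that consists of the
sets \(h^{-1}(W)\) with \(W\) open in \(Y\). The map \(h\) stays
continuous, and \(X\) stays complete because closures can only grow.
Moreover, \(X\) is now semitopological, since
\begin{equation}\label{eq:pullback}
l_s^{-1}\bigl(h^{-1}(W)\bigr)=h^{-1}\bigl(l_{h(s)}^{-1}(W)\bigr)
\qquad(s\in X).
\end{equation}

Let \(y\in\cl{h(X)}\). The preimages under \(h\) of the open
neighbourhoods of \(y\) generate a filter \(p\) on \(X\). For such a
neighbourhood \(V\), put
\[
W=\{v\in V:vy\in V\}.
\]
This set is open, and \(yy=y\) gives \(y\in W\) and \(Wy\subseteq W\). If
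\(h(s)\in W\), then \(h(s)y\in W\), so \(l_{h(s)}^{-1}(W)\) is an open
neighbourhood of \(y\). By~\eqref{eq:pullback}, the set \(h^{-1}(W)\) is
a stable member of \(p\).

The point \(b\in X\) given by Lemma~\ref{lem:stable} therefore satisfies
\(h(b)\in\cl W\subseteq\cl V\) for every open neighbourhood \(V\) of
\(y\). Since \(Y\) is Hausdorff, \(h(b)=y\).
\end{proof}

This completes the answer to Question~\ref{q:main}. The convergence
theorem on which the original proof was based also follows from
Lemma~\ref{lem:stable}. Recall that an ultrafilter \(p\) on \(X\) is
\emph{idempotent} if \(\{s\in X:l_s^{-1}(A)\in p\}\in p\) whenever
\(A\in p\).

\begin{corollary}[{\cite[Theorem~1.4]{OK}}]
If \(p\) is an idempotent ultrafilter on a complete semitopological
semilattice, then \(p\) has a limit.
\end{corollary}

\begin{proof}
For \(A\in p\), the set \(A^\star=\{s\in A:l_s^{-1}(A)\in p\}\) belongs
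to \(p\). It is stable, since
\(l_s^{-1}(A^\star)=(l_s^{-1}(A))^\star\in p\) for \(s\in A^\star\)
(compare~\cite[Lemma~4.14]{HS}). By Lemma~\ref{lem:stable}, some point
\(b\) lies in the closure of every member of \(p\). Each neighbourhood of
\(b\) then meets every member of the ultrafilter \(p\), and hence belongs
to \(p\).
\end{proof}

\section{The natural order}\label{sec:order}

For the reader's convenience, we include the application to the natural
order. The deduction is that of~\cite[Section~2]{OK}, except that we
check completeness directly. For a topologized semilattice \(X\), give
\[
O_X=\{(x,y)\in X\times X:x\le y\}
\]
the topology inherited from \(X\times X\). Multiplication is monotone, so
\(O_X\) is a subsemilattice of \(X\times X\).

\begin{proposition}\label{prop:order}
If \(X\) is complete, then so is \(O_X\).
\end{proposition}

\begin{proof}
Let \(C\subseteq O_X\) be a nonempty chain, and put
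\(c_j=\sup\pi_j(C)\), where \(\pi_1,\pi_2\) are the coordinate
projections. Since \(c_2\) is an upper bound of \(\pi_1(C)\), the pair
\((c_1,c_2)\) lies in \(O_X\) and is the supremum of \(C\). Suppose that
an open neighbourhood \(U_1\times U_2\) of this pair misses \(C\). Then
the chain \(C\) is the union of the two sets
\(C_j=\{z\in C:\pi_j(z)\notin U_j\}\), so some \(C_j\) is cofinal in
\(C\). For this \(j\), completeness of \(X\) gives
\[
c_j=\sup\pi_j(C_j)\in\cl{\pi_j(C_j)}\subseteq X\setminus U_j,
\]
a contradiction. The argument for infima is dual.
\end{proof}

\begin{theorem}[{\cite[Theorem~2.2]{OK}}]
If \(Y\) is a Hausdorff semitopological semilattice and \(X\subseteq Y\)
is a complete subsemilattice, then \(O_X\) is closed in \(Y\times Y\).
\end{theorem}

\begin{proof}
The semilattice \(Y\times Y\) is Hausdorff and semitopological. By
Proposition~\ref{prop:order}, Theorem~\ref{thm:main} applies to the
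inclusion \(O_X\to Y\times Y\).
\end{proof}

The case \(X=Y\) says that a complete Hausdorff semitopological
semilattice has a closed order.

\end{document}
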